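\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u_{\varepsilon}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\bX}{\mathbf{X}}
\numberwithin{equation}{section}

\begin{document}
\title{A Reflection Argument for the Narrow Escape Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The narrow escape problem asks for the mean time a Brownian particle needs
to reach a short absorbing arc in an otherwise reflecting boundary. We give
a short proof of the two-term expansion of Ammari, Kalimeris, Kang, and Lee,
with remainder $O(\ep)$, in every bounded simply connected planar domain of
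class $\cC^2$. After a reflection, the remainder solves a Dirichlet problem
in the unit disk with data of size $O(\ep)$, so no integral equation has to
be solved. The same estimate gives the flux through the arc pointwise. The
flux formula of those authors follows whenever the curvature is Dini
continuous at the center of the arc. We determine exactly when that formula
holds, and show that it fails for some $\cC^2$ domains.
\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification (MSC2020):
35B40, 35J25, 30C35}

\section{Introduction}

A molecule diffusing in a cellular compartment can often leave it only
through a small channel. In the planar model, the compartment is a domain
$\Om$, the channel is an arc $\p\Om_a\subset\p\Om$ with center $x^*$ and
length $2\ep$, and the rest of the boundary reflects the molecule.

The mean escape time $\ue$ solves a mixed Dirichlet--Neumann problem. The
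main theorem of Ammari, Kalimeris, Kang, and Lee \cite[Theorem 3.1]{AKKL}
states that, if $\Om$ is bounded, simply connected and of class $\cC^2$, then
\begin{equation}\label{time}
\ue(x)=\frac{|\Om|}{\pi}\ln\frac2\ep+\Phi_\Om(x,x^*)+O(\ep)
\end{equation}
uniformly away from the arc, and that the flux through the arc is
\begin{equation}\label{flux}
\frac{\p\ue}{\p\nu}(x(t))=-\frac{|\Om|}{\pi\sqrt{\ep^2-t^2}}+O(\ep)
\quad\mbox{in }\bX_\ep .
\end{equation}
Here $t$ is arclength, $\Phi_\Om$ is built from the Neumann function, and
$\bX_\ep$ is a weighted $L^2$ space; see Section 2.

In this paper, both quantities are obtained from one estimate. We map $\Om$
onto a half-plane and reflect evenly, which removes the Neumann condition and
leaves a plane with a slit. The Joukowski map opens the slit into the unit
circle. The remainder is then a harmonic function in the unit disk with
boundary data of size $O(\ep)$. Its values give \eqref{time}, under the
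hypotheses of \cite{AKKL}, and its normal derivative gives the flux. It turns
out that \eqref{flux} is not true for every $\cC^2$ domain. We prove it in
every case in which it is true, including all $\cC^{2,\mu}$ domains, and
supply the missing term in the other cases.

The leading term of \eqref{time} and the case of the disk go back to
\cite{HS} and \cite{SSH}. The full formula was found by matched asymptotics
in \cite{PWPK}, and the function $-\ln|\zeta|$ used below is the inner
solution of that method. The proof in \cite{AKKL} derives an integral
equation for the flux, inverts its logarithmic part between weighted spaces,
and treats the rest as a perturbation. For other rigorous expansions, see
\cite{CF}. The recent papers \cite{CLNV} and \cite{DLNN} treat several arcs in
$\cC^\infty$ domains, with remainders that are powers of $1/|\ln\ep|$. They
use approximate solutions built from layer potentials, or inversion of the
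logarithmic operator together with regularity theory for mixed problems. An
exact solution in the disk was given in \cite{CC}. The work closest in method
to the present one is that of Grebenkov \cite{G}, who maps $\Om$ conformally
onto the disk, solves the mixed problem there by dual trigonometric series,
and expands the result in the harmonic measure of the arc. Thus conformal
mapping, which is also used in \cite{SSH}, is not new in this problem. The
simplification comes from subtracting the regular part of $\Phi_\Om$ after
reflection, so that no mixed problem remains to be solved or estimated.

Section 2 fixes the notation and introduces the conformal coordinate.
Section 3 contains the proof and the example in which \eqref{flux} fails.
Some remarks close the paper.

\section{Formulation of the problem}

\subsection{The mean escape time}

Throughout, $\Om\subset\R^2=\CC$ is a bounded simply connected domain of
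class $\cC^2$, and $x^*\in\p\Om$ is fixed. Let $x(t)$, $t\in\R$, be the
periodic counterclockwise arclength parametrization of $\p\Om$ with
$x(0)=x^*$. After a rotation,
\[
x'(t)=e^{i\alpha(t)},\qquad \alpha\in\cC^1(\R),\quad\alpha(0)=0 ,
\]
and $\kappa=\alpha'$ is the curvature. Put $\p\Om_a=\{x(t):|t|<\ep\}$. The
mean escape time is the weak solution $\ue\in H^1(\Om)$ of
\begin{equation}\label{mixed}
\Delta\ue=-1\ \mbox{ in }\Om,\qquad
\ue=0\ \mbox{ on }\p\Om_a,\qquad
\frac{\p\ue}{\p\nu}=0\ \mbox{ on }\p\Om\setminus\overline{\p\Om_a},
\end{equation}
where $\nu$ is the outward normal. The norm in \eqref{flux} is given by
\[
\|\varphi\|_{\bX_\ep}^2=\int_{-\ep}^{\ep}\sqrt{\ep^2-t^2}\,|\varphi(t)|^2\,dt .
\]
We write $A=|\Om|/\pi$, $\D$ for the unit disk, and $\CC_+$ for the upper
half-plane. We always take $\ep$ small, and implied constants do not depend
on it.

\subsection{Neumann functions and the corrector}

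Let $N$ be the Neumann function of $\Om$, normalized to have constant normal
derivative and zero mean on $\p\Om$. Set $g(x)=\int_\Om N(x,z)\,dz$, and write
the Neumann function with pole at $x^*$ as
$N_{\p\Om}(x,x^*)=-\frac1\pi\ln|x-x^*|+R_{\p\Om}(x,x^*)$. The corrector in
\eqref{time} is
\begin{equation}\label{Phi}
\Phi(x)=\Phi_\Om(x,x^*)
:=g(x)-g(x^*)-|\Om|N_{\p\Om}(x,x^*)+|\Om|R_{\p\Om}(x^*,x^*).
\end{equation}
The functions $g$ and $R=R_{\p\Om}(\cdot,x^*)$ belong to
$H^1(\Om)\cap\cC(\overline\Om)$, as they solve the Neumann problems with
bounded data
\[
\Delta g=-1,\quad \frac{\p g}{\p\nu}=-\frac{|\Om|}{|\p\Om|};\qquad
\Delta R=0,\quad \frac{\p R}{\p\nu}
=-\frac1{|\p\Om|}+\frac{\langle x-x^*,\nu\rangle}{\pi|x-x^*|^2}.
\]
Hence $\Phi$ is of class $H^1$ away from $x^*$, and
\begin{equation}\label{Phiprop}
\begin{gathered}
\Delta\Phi=-1\ \mbox{ in }\Om,\qquad
\frac{\p\Phi}{\p\nu}=0\ \mbox{ on }\p\Om\setminus\{x^*\},\\
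\Phi(x)=A\ln|x-x^*|+o(1)\ \mbox{ as }x\to x^* .
\end{gathered}
\end{equation}
Nothing else about the Neumann function will be used.

\subsection{A conformal coordinate on the arc}

We recall two textbook results.

\medskip\noindent
\emph{The Kellogg--Warschawski theorem} \cite[Theorems 3.5 and 3.6]{P}.
A conformal map of $\D$ onto a Jordan domain of class $\cC^{k,\mu}$, where
$k\ge1$ and $0<\mu<1$, extends to a homeomorphism of the closures which is of
class $\cC^{k,\mu}$ and has nonvanishing derivative.

\medskip\noindent
\emph{The Schauder estimate in the disk} \cite[Theorems 8.33 and 8.34]{GT}.
If $f\in L^\infty(\D)$ and $h\in\cC^{1,1/2}(\p\D)$, then the unique
$v\in H^1(\D)$ with $\Delta v=f$ and trace $h$ satisfies
\begin{equation}\label{schauder}
\|v\|_{\cC^{1,1/2}(\overline\D)}
\le C\big(\|f\|_{L^\infty(\D)}+\|h\|_{\cC^{1,1/2}(\p\D)}\big).
\end{equation}

Composing a Riemann map with a M\"obius map, we fix a conformal map
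\[
\psi:\CC_+\to\Om,\qquad \psi(0)=x^*,\quad\psi'(0)=1,
\]
which does not depend on $\ep$. On the closed half-plane, $\psi'$ is bounded,
nonvanishing, and locally $\cC^{0,1/2}$. For small $t$, define $s(t)\in\R$ by
$\psi(s(t))=x(t)$. Then $s(0)=0$ and $s'(t)=1/|\psi'(s(t))|$.

If $\Om$ is of class $\cC^{2,\mu}$, then $s'(t)=1+O(|t|)$, and the reader may
skip the next lemma and replace $b_\ep$ by $0$ in Section 3.1. The lemma is
needed only for boundaries that are merely $\cC^2$. Its proof is the classical
splitting of a conjugate function, as in \cite[Chapter III]{Z}.

\begin{lemma}\label{lem}
Let
\begin{equation}\label{b}
b_\ep:=\frac1\pi\int_{\ep<|t|<1}\frac{\alpha(t)}{t^2}\,dt .
\end{equation}
Then $b_\ep=O(|\ln\ep|)$, and $s'(t)=1-b_\ep t+O(\ep)$ uniformly for
$|t|\le\ep$.
\end{lemma}

\begin{proof}
The first claim holds because $\alpha(t)=O(|t|)$. On $[-1,1]$ we have
$\int_0^\xi|\psi'|=\xi+O(|\xi|^{3/2})$, so the $\cC^1$ function
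$\beta(\xi):=\arg\psi'(\xi)=\alpha\big(\int_0^\xi|\psi'|\big)$ satisfies
\begin{equation}\label{beta}
\beta(\xi)=\alpha(\xi)+O(|\xi|^{3/2})=O(|\xi|).
\end{equation}
The imaginary part of
$\log\psi'(w)-\frac1\pi\int_{-1}^1\frac{\beta(\xi)}{\xi-w}\,d\xi$ tends to zero
on $(-1,1)$, so this function continues analytically across that interval.
Taking real parts at a real point $y$ with $|y|\le2\ep$ and at $0$, we get
\[
\ln|\psi'(y)|=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1
\beta(\xi)\Big(\frac1{\xi-y}-\frac1\xi\Big)d\xi+O(\ep).
\]
The range $|\xi|<4\ep$ contributes $O(\ep)$, since $\beta(\xi)/\xi$ is bounded
and
\[
\mathrm{p.v.}\!\int_{-4\ep}^{4\ep}\frac{\beta(\xi)}{\xi-y}\,d\xi
=\int_{-4\ep}^{4\ep}\frac{\beta(\xi)-\beta(y)}{\xi-y}\,d\xi
+\beta(y)\ln\frac{4\ep-y}{4\ep+y}=O(\ep).
\]
For $|\xi|\ge4\ep$ the kernel equals $y\xi^{-2}+O(\ep^2|\xi|^{-3})$. By
\eqref{beta}, this range contributes $b_{4\ep}y+O(\ep)=b_\ep y+O(\ep)$. Now
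take $y=s(t)=t+O(\ep^{3/2})$. Since $b_\ep=O(|\ln\ep|)$, we obtain
$s'(t)=\exp(-b_\ep t+O(\ep))=1-b_\ep t+O(\ep)$.
\end{proof}

\section{Narrow escape through a single small target}

\subsection{Asymptotics of the solution and of the flux}

\emph{Reflection.} The closed absorbing arc is the image under $\psi$ of
\[
I=[s(-\ep),s(\ep)]=:[m-a,m+a],\qquad |m|<a=O(\ep).
\]
Define on $\CC_+$
\[
U=\ue\circ\psi,\qquad V=\Phi\circ\psi-A\ln|w|,\qquad\rho=|\psi'|^2,
\]
and extend these functions evenly across the real axis. The Neumann
conditions in \eqref{mixed} and \eqref{Phiprop} give
\begin{equation}\label{reflect}
\Delta U=-\rho\ \mbox{ in }\CC\setminus I,\qquad
\Delta V=-\rho\ \mbox{ in }\CC\setminus\{0\}
\end{equation}
in the sense of distributions. Indeed, given a test function $\chi$ on either
set, test the corresponding problem in $\Om$ with the function whose value at
$\psi(w)$ is $\chi(w)+\chi(\bar w)$, and use the conformal invariance of the
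Dirichlet integral.

By \eqref{Phiprop} and $\psi'(0)=1$, we have $V(w)\to0$ as $w\to0$. Let
$v\in\cC^{1,1/2}(\overline\D)$ solve $\Delta v=-\rho$, as in \eqref{schauder}.
Then $V-v$ is harmonic and bounded in a punctured neighborhood of $0$, so its
singularity is removable. Thus
\begin{equation}\label{V}
V\mbox{ is }\cC^{1,1/2}\mbox{ near }0,\qquad V(0)=0,\qquad
V\mbox{ does not depend on }\ep .
\end{equation}

\medskip\noindent
\emph{The remainder.} The Joukowski map $J(\zeta)=m+\frac a2(\zeta+\zeta^{-1})$
takes $\D\setminus\{0\}$ conformally onto $\CC\setminus I$, and the lower
half-disk onto $\CC_+$. By \eqref{reflect}, the function
\begin{equation}\label{E}
E(\zeta):=U(J(\zeta))-V(J(\zeta))+A\ln|\zeta|
\end{equation}
is harmonic in $\D\setminus\{0\}$, and $E(\bar\zeta)=E(\zeta)$. For
$x=\psi(J(\zeta))\in\Om$, the definition of $E$ reads
\begin{equation}\label{exact}
\ue(x)=\Phi(x)-A\ln|\zeta J(\zeta)|+E(\zeta),\qquad
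\zeta J(\zeta)=\frac a2\Big(1+\frac{2m}a\zeta+\zeta^2\Big).
\end{equation}

The Dirichlet integral of $E$ is finite, again by conformal invariance. Near
$\p\D$ this follows from \eqref{E} and \eqref{V}. Near $0$ it follows from
\eqref{exact}, since $\ue-\Phi$ is $H^1$ away from $x^*$. Hence the
singularity at $0$ is removable, and $E$ is a harmonic function in $H^1(\D)$.
Since $U$ vanishes on $I$, the trace of $E$ is
\[
E(e^{i\theta})=-V(m+a\cos\theta).
\]
By \eqref{V}, this function of $\theta$ is $O(\ep)$, and its derivative
$a\sin\theta\;\p_1V(m+a\cos\theta)$ is $O(\ep)$ in $\cC^{0,1/2}$. Therefore
\eqref{schauder} gives
\begin{equation}\label{key}
\|E\|_{\cC^1(\overline\D)}=O(\ep).
\end{equation}
Both expansions are read off from this estimate.

\medskip\noindent
\emph{The escape time.} Let $\operatorname{dist}(x,\p\Om_a)\ge c>0$. Then
$|J(\zeta)|\ge c/\sup|\psi'|$, while $|\zeta J(\zeta)|\le2a$. So
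$\zeta=O(\ep)$, and \eqref{exact} and \eqref{key} yield
\[
\ue(x)=A\ln\frac2a+\Phi(x)+O(\ep).
\]
By Lemma \ref{lem}, $a=\frac12\int_{-\ep}^\ep s'(t)\,dt=\ep(1+O(\ep))$, because
the odd term $b_\ep t$ integrates to zero. This proves \eqref{time}.

\medskip\noindent
\emph{The flux.} We have $|J'|\le a$ on $\p\D$. By \eqref{V} and \eqref{key},
the function $U\circ J=-A\ln|\zeta|+V\circ J+E$ is therefore $\cC^1$ up to
$\p\D$, where its radial derivative is $-A+O(\ep)$. The point $x(t)$
corresponds to the point $e^{i\theta}$ of the lower semicircle with
$s(t)=m+a\cos\theta$, and there $|(\psi\circ J)'|=a|\sin\theta|/s'(t)$.
Dividing by this factor, we find
\begin{equation}\label{fluxs}
\frac{\p\ue}{\p\nu}(x(t))
=\frac{(-A+O(\ep))\,s'(t)}{\sqrt{(s(\ep)-s(t))(s(t)-s(-\ep))}} .
\end{equation}
Integrating the formula of Lemma \ref{lem} over $(t,\ep)$ and $(-\ep,t)$ gives
\begin{align*}
s(\ep)-s(t)&=(\ep-t)\big(1-\tfrac12b_\ep(t+\ep)+O(\ep)\big),\\
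s(t)-s(-\ep)&=(\ep+t)\big(1-\tfrac12b_\ep(t-\ep)+O(\ep)\big).
\end{align*}
Since $b_\ep^2\ep^2=O(\ep)$, the denominator in \eqref{fluxs} is
$\sqrt{\ep^2-t^2}\,(1-\frac12b_\ep t+O(\ep))$, and the numerator is
$-A(1-b_\ep t+O(\ep))$. Finally, note that
\[
\Big\|\frac1{\sqrt{\ep^2-t^2}}\Big\|_{\bX_\ep}=\sqrt\pi,\qquad
\Big\|\frac t{\sqrt{\ep^2-t^2}}\Big\|_{\bX_\ep}=\ep\sqrt{\frac\pi2}.
\]
This completes the proof of the next theorem.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be a bounded simply connected domain of class $\cC^2$,
and let $\ue$ solve \eqref{mixed} for the arc of length $2\ep$ centered at
$x^*$. For each $c>0$,
\[
\ue(x)=\frac{|\Om|}{\pi}\ln\frac2\ep+\Phi_\Om(x,x^*)+O(\ep)
\]
uniformly on $\{x\in\Om:\operatorname{dist}(x,\p\Om_a)\ge c\}$. With $b_\ep$
as in \eqref{b}, the flux satisfies
\begin{equation}\label{pointwise}
\frac{\p\ue}{\p\nu}(x(t))
=-\frac{|\Om|}{\pi}\,\frac{1-\frac12b_\ep t+O(\ep)}{\sqrt{\ep^2-t^2}}
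\end{equation}
uniformly for $|t|<\ep$, and consequently
\begin{equation}\label{norm}
\Big\|\frac{\p\ue}{\p\nu}(x(t))+\frac{|\Om|}{\pi\sqrt{\ep^2-t^2}}\Big\|_{\bX_\ep}
=\frac{|\Om|}{\sqrt{8\pi}}\,|b_\ep|\,\ep+O(\ep).
\end{equation}
In particular, \eqref{flux} holds if and only if $b_\ep$ stays bounded as
$\ep\to0$.
\end{theorem}

\subsection{The role of the curvature}

An integration by parts in \eqref{b} gives
\[
b_\ep=\frac1\pi\int_\ep^1\frac{\alpha(t)+\alpha(-t)}{t^2}\,dt
=\frac1\pi\int_\ep^1\frac{\kappa(t)-\kappa(-t)}{t}\,dt+O(1).
\]
So $b_\ep$ is bounded if $\kappa$ is Dini continuous at $x^*$, that is, if
$(\kappa(t)-\kappa(0))/t$ is integrable near $0$.

Continuity of $\kappa$ is not enough. Take a short arc whose curvature is $0$
for $t\le0$ and $1/\ln(1/t)$ for $t>0$. It is the graph of a $\cC^2$ function,
so it can be completed to the boundary of a bounded simply connected $\cC^2$
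domain. For this domain, $b_\ep=\frac1\pi\ln\ln\frac1\ep+O(1)$. Together with
\eqref{norm}, these observations prove the following.

\begin{cor}\label{cor}
The flux formula \eqref{flux} holds whenever the curvature is Dini continuous
at $x^*$, and in particular in every $\cC^{2,\mu}$ domain. There is a $\cC^2$
domain for which the $\bX_\ep$ norm of its remainder has exact order
$\ep\ln\ln(1/\ep)$.
\end{cor}

Thus the second assertion of \cite[Theorem 3.1]{AKKL} needs either slightly
more smoothness than is assumed there or the extra term in \eqref{pointwise}.
The step of that proof which requires more smoothness is the uniform bound on
the operator denoted there by $\mathcal L_1$. Its kernel contains difference
quotients of $R_{\p\Om}$, and bounded Neumann data do not make $R_{\p\Om}$
Lipschitz. The expansion \eqref{time} of the escape time is correct as stated.

\section{Conclusion}

We have derived the escape time and the flux for a single small target from
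the identity \eqref{exact} and a bound for a harmonic function in the disk.
The argument starts from the $H^1$ solution. It inverts no integral operator
and assumes nothing about the behavior of the flux at the ends of the arc.
It does rely on $\Om$ being planar and simply connected. Multiple targets,
drift, and eigenvalues, which are also studied in \cite{AKKL}, have not been
considered here.

\end{document}
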